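\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Chen's conjecture for singular hypersurfaces]{On Chen's biharmonic conjecture for singular hypersurfaces in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen conjectured in 1991 that biharmonic submanifolds of Euclidean spaces are minimal. For smooth hypersurfaces, this was proved by Fu, Hong and Zhan in $\R^5$ and $\R^6$, and by several authors in 2026 in all dimensions. The equation makes sense for every integral $n$-varifold with square integrable mean curvature $H$. In this paper, we remove the smoothness assumption: a biharmonic integral $n$-varifold in $\R^{n+1}$ is stationary if $H\in W^{1,2}_{\rm loc}$ or $H\in L^n_{\rm loc}$, whatever its multiplicity and singular set. We also show that, for every $n\ge6$, the statement is false under the sole assumption $H\in L^2$.
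\end{abstract}

\maketitle

\section{Introduction}
A submanifold $M^n$ of $\R^m$ is called {\em biharmonic} if its inclusion is a biharmonic map for the induced metric. Writing $H=\Delta x$ for the trace of the second fundamental form, this means that
\begin{equation}\label{smooth}
\Delta H=0.
\end{equation}
Minimal submanifolds solve \eqref{smooth}, and B. Y. Chen \cite{Chen} predicted that nothing else does.

\medskip
{\bf Chen's conjecture}: {\em Every solution of \eqref{smooth} has $H=0$.}
\medskip

For hypersurfaces, the conjecture was proved by Chen and Jiang for $n=2$ (see \cite{Chen}), by Hasanis and Vlachos \cite{HV} for $n=3$, and by Fu, Hong and Zhan for $n=4$ \cite{FHZ1} and $n=5$ \cite{FHZ2}. In 2026, Abraham \cite{Ab}, Wang \cite{W1} and Fu, Hong and Yang \cite{FHY1} proved it for all $n$. In arbitrary codimension, it is known for proper immersions \cite{AM}, for parallel normalized mean curvature \cite{FHY2}, and for surfaces \cite{W2}.

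All these results concern smooth submanifolds, and the local ones differentiate \eqref{smooth} repeatedly. Yet the equation has a meaning for the singular objects of the calculus of variations. Let $V$ be an integral $n$-varifold in an open set $U\subset\R^m$, where $2\le n<m$. Let $\mu$ be its weight and $S$ the projection onto its tangent plane, and suppose that $V$ has generalized mean curvature $H\in L^2_{\rm loc}(\mu)$. Put
\[
\Delta_V\phi={\rm trace}\,(SD^2\phi)+\langle H,D\phi\rangle .
\]
We call $V$ {\em biharmonic} if
\begin{equation}\label{weak}
\int\langle H,\Delta_VX\rangle\,d\mu=0\qquad\text{for all }X\in C_c^\infty(U;\R^m).
\end{equation}
This says that the inclusion is a critical point of the bienergy $\Phi\mapsto\int|\Delta_V\Phi|^2d\mu$. For a smooth embedded submanifold it is \eqref{smooth}. We write $H\in W^{1,2}_{\rm loc}(V)$ if, locally, $H$ is an $L^2(\mu)$ limit of smooth maps whose tangential derivatives converge in $L^2(\mu)$. In that case \eqref{weak} says that $H$ is weakly harmonic in the usual energy sense.

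Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be a biharmonic integral $n$-varifold in an open subset of $\R^{n+1}$, $n\ge2$. If $H\in W^{1,2}_{\rm loc}(V)$ or $H\in L^n_{\rm loc}(\mu)$, then $H=0$, that is, $V$ is stationary.
\end{theorem}

Since immersions are locally embeddings, Theorem \ref{main} contains the smooth hypersurface theorem, which is one of the ingredients of its proof. By itself, that theorem gives $H=0$ only on the regular set. The singular set of an integral varifold can have positive measure even when $H$ is bounded \cite[6.1]{Br}, and the exponent $n$ lies outside the range of Allard's regularity theorem \cite{Al1}. The new point is that the mean curvature cannot be carried by the singular set. This holds in every codimension.

\begin{theorem}\label{reg}
Let $V$ be a biharmonic integral $n$-varifold in an open subset of $\R^m$, with $H\in W^{1,2}_{\rm loc}(V)$ or $H\in L^n_{\rm loc}(\mu)$. If $V$ is not stationary, then in some ball $V$ is an integer multiple of a smooth embedded biharmonic submanifold with $H\neq0$.
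\end{theorem}

For $n=2$ the condition $H\in L^n_{\rm loc}$ is automatic, so \cite{W2} extends with no extra hypothesis.

\begin{corollary}\label{surf}
Every biharmonic integral $2$-varifold in an open subset of $\R^m$ is stationary.
\end{corollary}

One would like to drop the extra hypothesis for all $n$. Fu, Hong and Zhan \cite{FHZ1} compared Chen's conjecture with the Bernstein problem, whose answer changes in high dimensions. For \eqref{weak} such a change does occur.

\begin{theorem}\label{counter}
Let $n\ge6$ and $\varepsilon>0$, and let $\Sigma_0$ be a closed smooth embedded hypersurface in a bounded open set $U\subset\R^{n+1}$. There are closed smooth embedded hypersurfaces $\Sigma_1,\Sigma_2,\ldots$ of $\R^{n+1}$, of total area less than $\varepsilon$, such that the integral varifold $\sum_{j\ge0}\Sigma_j$ has $H\in L^2(\mu)$, is biharmonic in $U$, and is not stationary in $U$.
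\end{theorem}

Here is the plan of the proofs. For Theorem \ref{reg}, let $Q$ be the least multiplicity at which $H$ does not vanish. If $V$ is close to a $Q$-fold plane and has multiplicity at least $Q$ at most points, then it is close to the graph of one biharmonic function, and its excess decays. Excess decay under such a density condition follows the pattern of \cite{Br,Me,BDD}; the difficulty is to keep the condition at smaller scales. We do this with \eqref{weak}. Decay of the excess makes $H$ nearly harmonic, hence nonzero at most points, and at those points the sheets cannot separate, by the choice of $Q$.

For Theorem \ref{counter}, we regard $\Delta H$ as a force and balance it by straight rods under compression. We then replace a fixed proportion of the rods by columns of small wrinkled hypersurfaces, and iterate. The language of trusses is that of \cite{BGS}. The use of thin tubes is modelled on convex integration with Mikado flows \cite{DS}, in particular on Luo's stationary Navier--Stokes solutions \cite{Luo}.

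\begin{remark}
In Theorem \ref{counter} the equation holds for the sum and not for the individual pieces, so it does not disprove the smooth conjecture. That conjecture remains open for $n\ge3$ in codimension at least two. We also do not know whether $H\in L^2_{\rm loc}$ suffices in Theorem \ref{main} for $n=3,4,5$.
\end{remark}

Section 2 collects known results. Section 3 contains the key lemmas, and Section 4 the proofs of Theorems \ref{main} and \ref{reg}. Theorem \ref{counter} is proved in Section 5.

\section{Preliminaries}
We use the smooth theory only through the following statement.

\begin{proposition}[{\cite[Theorem 1.1]{FHY1}, \cite[Theorem 1.1]{W2}}]\label{known}
A smooth biharmonic submanifold $M^n$ of $\R^m$ is minimal if $m=n+1$ or $n=2$.
\end{proposition}

For varifolds we refer to \cite{Al1,Si}. We write $\mu=\theta\,\mathcal H^n\llcorner M$, with $M$ countably $n$-rectifiable and $\theta$ positive and integer valued, and we put $\nabla=SD$. The vector $H$ is defined by
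\begin{equation}\label{first}
\int{\rm trace}\,(SDX)\,d\mu=-\int\langle H,X\rangle\,d\mu,\qquad X\in C^1_c(U;\R^m).
\end{equation}
Taking $X=\psi D\phi$, where $\phi$ or $\psi$ has compact support, gives
\begin{equation}\label{parts}
\int\psi\,\Delta_V\phi\,d\mu=-\int\langle\nabla\psi,\nabla\phi\rangle\,d\mu .
\end{equation}
By Brakke's perpendicularity theorem \cite[5.8]{Br}, $SH=0$ almost everywhere.

The next lemma records standard consequences of the Allard--Michael--Simon inequality \cite[\S\S7--8]{Al1}, \cite[\S18]{Si} and of Simon's monotonicity identity for surfaces \cite[Appendix]{KS}.

\begin{lemma}\label{sob}
If $B\subset U$ is a ball and $\|H\|_{L^n(B)}\le\varepsilon_0(n,m)$, then
\begin{equation}\label{lower}
\|\phi\|_{L^{n/(n-1)}(\mu)}\le C\|\nabla\phi\|_{L^1(\mu)},\qquad \mu(B_s(y))\ge cs^n
\end{equation}
for $\phi\in C^1_c(B)$, $y\in\spt\mu$ and $B_s(y)\subset B$. If $n=2$, then also $s^{-2}\mu(B_s(y))\le C\big(1+\rho^{-2}\mu(B_\rho(y))\big)$ whenever $s\le\rho$ and $B_\rho(y)\subset B$.
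\end{lemma}

We also need a form of Allard's strong constancy lemma \cite{Al2}. Let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^n$. Repeated indices are summed, and $\|\cdot\|$ denotes the total variation of a measure.

\begin{lemma}\label{cz}
Let $D_\rho\subset\R^n$ be a disc and $f\in L^1(D_\rho)$. Suppose that
\[
\Delta f=\partial_i\partial_jF^{ij}+\partial_iG^i+g
\]
for finite measures $F,G,g$ on $D_\rho$. Then
\begin{equation}\label{dec}
f=w+\partial_i\partial_j\Gamma*F^{ij}+\partial_i\Gamma*G^i+\Gamma*g
\end{equation}
with $w$ harmonic, and the following statements hold.
\begin{enumerate}
\item If $g=0$ and $\psi$ is a standard radial mollifier of radius $\rho/4$, then $|w-\psi*f|\le C\rho^{-n}(\|F\|+\rho\|G\|)$ on $D_{\rho/2}$.
\item Let $F'$ be any finite measure with compact support. On an open set where $D^2\Gamma*F'$ is a locally integrable function, the set $\{|D^2\Gamma*F'|>\lambda\}$ has measure at most $C\|F'\|/\lambda$.
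\item Consider a sequence of such equations with $\|f_k\|_{L^1}+\|g_k\|$ bounded and $\|F_k\|+\|G_k\|\to0$. A subsequence of $f_k$ converges to one and the same $L^1$ function both in distributions and locally in measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Weyl's lemma gives \eqref{dec}, and convolution with $\psi$ gives (1). For (2), mollify $F'$ and apply the Calder\'on--Zygmund weak $(1,1)$ inequality. In (3), the functions $w_k$ are locally bounded by the mean value property, and $\Gamma*g_k$ is precompact in $L^1_{\rm loc}$. The other two terms tend to zero in distributions and, using (2), in measure.
\end{proof}

\section{Some key lemmas}
Throughout this section the varifolds are integral and biharmonic. We first reduce the energy class to the class $L^n$.

\begin{lemma}\label{energy}
If $H\in W^{1,2}_{\rm loc}(V)$, then $H\in L^p_{\rm loc}(\mu)$ for every $p<\infty$.
\end{lemma}
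\begin{proof}
Let $H_k$ be smooth approximations, with $\nabla H_k\to\nabla H$. Insert $X=\psi H_k$ in \eqref{first}, pass to the limit and use $SH=0$. This gives ${\rm trace}\,\nabla H=-|H|^2$, so $|H|^4\le n|\nabla H|^2$.

By \eqref{weak} and \eqref{parts}, $\int\langle\nabla H,\nabla X\rangle d\mu=0$. Take $X=\chi^2\varphi(|H_k|^2)H_k$, where $\chi$ is a cutoff function and $\varphi\ge0$ is smooth, nondecreasing and eventually constant. Let $k\to\infty$. The term containing $\varphi'$ is nonnegative, so the Cauchy--Schwarz inequality yields
\[
\frac1n\int\chi^2\varphi|H|^4d\mu\le\int\chi^2\varphi|\nabla H|^2d\mu\le4\int\varphi|H|^2|D\chi|^2d\mu .
\]
Letting $\varphi(s)\uparrow s^l$, we see that $H\in L_{\rm loc}^{2l+2}$ implies $H\in L_{\rm loc}^{2l+4}$, for $l=0,1,\ldots$.
\end{proof}

Fix an integer $Q\ge1$. Given an affine $n$-plane $L=a+T$, let $\pi$ be the orthogonal projection onto $T\cong\R^n$, and put
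\[
z=\pi^\perp(x-a),\qquad K=\pi^\perp H,\qquad t=|S-\pi|.
\]
Then $\Delta_Vz=K$, $|\nabla z|^2=t^2/2$ and $|\pi H|\le t|H|$. Define
\[
E(y,s,L)=s^{-n-2}\int_{B_s(y)}|z|^2d\mu,\qquad
\delta(y,s)=s^{-n}\mu\big(B_s(y)\cap\{\theta<Q\}\big).
\]
A ball $B_s(y)\subset U$ with $y\in\spt\mu$ is called {\em $\varepsilon$-flat with respect to $L$} if
\[
E(y,s,L)\le\varepsilon,\qquad \|H\|_{L^n(B_s(y))}\le\varepsilon,\qquad
\Big|\frac{\mu(B_\rho(y))}{\omega_n\rho^n}-Q\Big|\le\frac12\quad\text{for }\rho=s,\ \frac s2 .
\]
These conditions and \eqref{weak} are invariant under scaling. Constants in this section depend only on $n,m,Q$. Put $q=2n/(n-2)$, with $q=\infty$ if $n=2$.

\begin{lemma}\label{cacc}
If $B_1$ is $\varepsilon$-flat with respect to $L$ and $\varepsilon$ is small, then
\[
\|z\|_{L^q(B_{1/2})}+\|t\|_{L^2(B_{1/2})}+\|K\|_{L^2(B_{1/2})}\le C\|z\|_{L^2(B_1)} .
\]
\end{lemma}
\begin{proof}
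Take $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$, $\chi=1$ on $B_{1/2}$ and $|D\chi|\le8$. Put $I_0=\|z\|_{L^2(B_1)}$, $I_1=\|\chi\nabla z\|_{L^2}$ and $I_2=\|\chi^2K\|_{L^2}$. Testing $\Delta_Vz=K$ with $\chi^2z$ gives
\begin{equation}\label{c1}
I_1^2\le CI_0(I_1+I_2).
\end{equation}
Taking $X=\chi^4z$ in \eqref{weak} gives
\[
I_2^2\le C\int|K|\big(\chi^3|\nabla z|+\chi^2|z|+\chi^3|z||H|\big)d\mu .
\]
Since $1/q+1/n=1/2$, it follows that
\begin{equation}\label{c2}
I_2\le C\big(I_0+I_1+\varepsilon\|\chi z\|_{L^q}\big).
\end{equation}
We claim that
\begin{equation}\label{c3}
\|\chi z\|_{L^q}\le C(I_0+I_1+I_2).
\end{equation}
For $n\ge3$ this follows from \eqref{lower} applied to a power of $|\chi z|$. For $n=2$, let $x\in\spt\mu$ and $\rho=\chi(x)/16>0$. Then $\chi\ge8\rho$ on $B_\rho(x)$, and $\mu(B_\rho(x))\le C\rho^2$ by Lemma \ref{sob}. Moser's local estimate \cite[Theorem 8.17]{GT} uses only this volume bound, \eqref{parts} and \eqref{lower}. Applied to $\Delta_Vz=K$, it gives
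\[
\rho|z(x)|\le C\big(\|z\|_{L^2(B_\rho(x))}+\rho^2\|K\|_{L^2(B_\rho(x))}\big)\le C(I_0+I_2),
\]
which proves \eqref{c3}.

For small $\varepsilon$, \eqref{c2} and \eqref{c3} give $I_2\le C(I_0+I_1)$. Then \eqref{c1} gives $I_1\le CI_0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{comp}
Suppose that $B_1$ is $\varepsilon_k$-flat for $V_k$ with respect to planes $L_k$ parallel to $T$, and that $\varepsilon_k\to0$. Then $\mu_k\rightharpoonup Q\,\mathcal H^n\llcorner T$ in $B_1$, and $\sup_{\spt\mu_k\cap B_\rho}|\pi^\perp x|\to0$ for each $\rho<1$.
\end{lemma}
\begin{proof}
The lower mass bound \eqref{lower} shows that $z_k\to0$ uniformly on $\spt\mu_k\cap B_\rho$. Since $0\in\spt\mu_k$, we get $L_k\to T$. By Allard's compactness theorem and the constancy theorem \cite[\S\S41--42]{Si}, every limit of $V_k$ is an integer multiple of $T$. The condition on $\mu_k(B_{1/2})$ forces that integer to be $Q$.
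\end{proof}

We next project equations on $V$ to $T$. Suppose that
\begin{equation}\label{slab}
|\pi^\perp(x-y)|\le s/50\qquad\text{on }\spt\mu\cap B_{s/2}(y).
\end{equation}
Let $D_\rho$ be the disc in $T$ with centre $\pi y$ and radius $\rho$. For a function $f$ on $M$, put
\[
\bar f(\xi)=\sum_{x\in M\cap B_{s/2}(y),\ \pi x=\xi}\theta(x)f(x),\qquad\xi\in D_{s/4}.
\]
Push-forwards by $\pi$ are taken after restriction to $B_{s/2}(y)$. By the area formula, $\bar f\,d\xi=\pi_\#(fJ\mu)$, where the Jacobian $J$ of $\pi$ on the tangent plane satisfies $0\le1-J\le Ct$.

\begin{lemma}\label{proj}
Assume \eqref{slab}, and let $(f,g)$ be $(1,0)$, $(z,K)$ or $(K,0)$. Then, on $D_{s/4}$,
\[
\Delta\bar f=\partial_i\partial_jF^{ij}+\partial_iG^i+\pi_\#(g\mu),
\]
where $|F|\le C\pi_\#(|f|t\mu)$ and $|G|\le C\pi_\#(|f||H|t\mu)$.
\end{lemma}
\begin{proof}
In each case $\int f\Delta_V\phi\,d\mu=\int g\phi\,d\mu$ for test functions $\phi$, by \eqref{parts} or \eqref{weak}. By \eqref{slab}, we may use $\phi\circ\pi$ with $\phi\in C^\infty_c(D_{s/4})$ as a test function in $B_{s/2}(y)$. Hence
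\[
\int\bar f\Delta\phi\,d\xi=\int\Big(g\phi+f\,{\rm trace}\big((J\pi-S)D^2\phi\big)-f\langle\pi H,D\phi\rangle\Big)d\mu .\qedhere
\]
\end{proof}

\begin{lemma}\label{decay}
For each $\alpha\in(0,1)$ there are $\vartheta\in(0,1/8)$ and $\varepsilon>0$ with the following property. If $B_s(y)$ is $\varepsilon$-flat with respect to $L$ and $\delta(y,s)\le\varepsilon$, then $B_{\vartheta s}(y)$ is $\varepsilon$-flat with respect to a plane $L'$ satisfying
\[
E(y,\vartheta s,L')\le\vartheta^{2\alpha}E(y,s,L).
\]
\end{lemma}
\begin{proof}
Suppose that the assertion fails for a given $\vartheta$. After rescaling, there are counterexamples $V_k$ as in Lemma \ref{comp} with $\delta_k(0,1)\to0$. That lemma gives the mass conditions on $B_\vartheta$ for large $k$, so it is the decay inequality that fails. In particular $E_k=E_k(0,1,L_k)>0$.

Put $v_k=E_k^{-1/2}z_k$ and $w_k=E_k^{-1/2}K_k$. By Lemma \ref{cacc}, on $B_{1/2}$ the $v_k$ are bounded in $L^q$, the $w_k$ are bounded in $L^2$, and $t_k\to0$ in $L^2$. Also $H_k\to0$ in $L^2$. Thus the measures $F$ and $G$ of Lemma \ref{proj} tend to zero for $f=1,v_k,w_k$. By Lemma \ref{cz}(3), along a subsequence,
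\[
\bar1_k\to Q,\qquad\bar v_k\to Qv,\qquad\bar w_k\to Qw
\]
in distributions and locally in measure on $D_{1/4}$. Since $\int_{B_{1/2}}|w_k|(1-J_k)d\mu_k\to0$, the limits satisfy $\Delta v=w$ and $\Delta w=0$. Moreover $\|v\|_{L^1}\le C$, so $|D^2v|\le C$ on $D_{1/8}$.

The function $\bar1_k$ is integer valued, and the projection of $\{\theta_k<Q\}$ has measure tending to zero. Hence there are sets $Y_k\subset D_{1/8}$ with $|D_{1/8}\setminus Y_k|\to0$ over which each fibre is a single point of multiplicity $Q$, and on which $\bar v_k-Qv\to0$ uniformly. The mass over $Y_k$ is at least $Q|Y_k|$, while the mass over $D_{1/8}$ tends to $Q|D_{1/8}|$. Therefore $v_k-v\circ\pi\to0$ in $\mu_k$-measure on $B_{1/8}$. As $q>2$, the convergence also holds in $L^2(\mu_k)$.

Let $\ell$ be the first order Taylor polynomial of $v$ at $0$, and let $L_k'=\{z_k=E_k^{1/2}\ell\circ\pi\}$. Then
\[
\limsup_{k\to\infty}\frac{E_k(0,\vartheta,L_k')}{E_k}\le Q\vartheta^{-n-2}\int_{D_\vartheta}|v-\ell|^2\le C\vartheta^2,
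\]
with $C$ independent of $\vartheta$. This is a contradiction if $C\vartheta^2<\vartheta^{2\alpha}$.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[\bf The proof of Theorem \ref{reg}]
By Lemma \ref{energy} we may assume $H\in L^n_{\rm loc}$. Let $Q$ be the least integer with $\mu\{\theta=Q,\ H\ne0\}>0$. Then
\begin{equation}\label{least}
\theta\ge Q\quad\text{almost everywhere on }\{H\ne0\}.
\end{equation}
Choose a point $x_0$ at which $V$ has a tangent plane $T_0$ of multiplicity $Q$, and at which $H_0=H(x_0)$ is nonzero and normal to $T_0$. We may assume that $x_0$ is a Lebesgue point of $S$, of the characteristic function of $\{\theta=Q\}$, and of $H$ in $L^n$.

Let $\sigma\in(0,1/6]$ be the absolute constant fixed in Step 2. Put $\alpha=1-\sigma/2$ and $\gamma=2\alpha/(n+2)$, and take $\vartheta,\varepsilon$ from Lemma \ref{decay}. For small $s$, the ball $B_s(x_0)$ is $\varepsilon$-flat and $\delta(x_0,s)\le\varepsilon$. Iterating Lemma \ref{decay} at $x_0$ gives
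\begin{equation}\label{start}
\inf_LE(x_0,s,L)\le Cs^{2\alpha}\qquad\text{for all small }s.
\end{equation}

Let $r>0$ be small, $y\in\spt\mu\cap B_r(x_0)$ and $s_k=\vartheta^kr$. From now on, constants may depend on $V$ and $x_0$ but not on $r,y,k$. The symbol $o(1)$ refers to $r\to0$, uniformly in $y$ and $k$. We shall prove, for all $k\ge0$:

\medskip\noindent
$(A_k)$ {\em The ball $B_{s_k}(y)$ is $\varepsilon$-flat with respect to a plane $L_k$ with $E(y,s_k,L_k)\le C_1s_k^{2\alpha}$, and $\delta(y,s_k)\le\varepsilon$.}
\medskip

By \eqref{lower}, the distance from $y$ to $x_0+T_0$ is $o(r)$. So $(A_0)$ follows from the choice of $x_0$ and from \eqref{start} with $s=2r$, which also fixes $C_1$. Assume $(A_0),\ldots,(A_k)$. By Lemma \ref{decay}, $(A_{k+1})$ will follow from
\begin{equation}\label{goal}
\delta(y,s_{k+1})=o(1).
\end{equation}

\smallskip\noindent
{\bf Step 1.} {\em One plane for all the previous scales.}
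Let $\pi_i,z_i$ correspond to $L_i$. Lemma \ref{cacc} and the lower mass bound on $B_{s_{i+1}/2}(y)$ give $|\pi_i-\pi_{i+1}|\le Cs_i^\alpha$ for $i<k$. The excess bounds give $|z_i-z_{i+1}|\le Cs_i^{1+\alpha}$ at some point of that ball. Hence $|z_i-z_{i+1}|\le Cs_ls_i^\alpha$ on $B_{s_l}(y)$ for $l\le i$. Summing over $i$, we get $E(y,s_l,L_k)\le Cs_l^{2\alpha}$ for $l\le k$.

Now let $\pi,z,K,t$ correspond to $L_k$. By Lemma \ref{cacc} and \eqref{lower}, for $s_k\le s\le r$,
\begin{equation}\label{all}
\int_{B_{s/2}(y)}(t^2+s^2|K|^2)\,d\mu\le Cs^{n+2\alpha},\qquad
\sup_{\spt\mu\cap\bar B_{s/2}(y)}|z|\le Cs^{1+\gamma}.
\end{equation}
In particular \eqref{slab} holds on $\spt\mu\cap\bar B_{s/2}(y)$ for all these $s$, and $\pi=S(x_0)+o(1)$. Furthermore,
\begin{equation}\label{cyl}
\spt\mu\cap B_{r/2}(y)\cap\pi^{-1}(D_{s/4})\subset B_{s/3}(y),\qquad s_k\le s\le r .
\end{equation}
Indeed, if $|x-y|\ge s/3$, then \eqref{slab} at the scale $\max\{s,2|x-y|\}$ gives $|\pi^\perp(x-y)|\le\frac3{50}|x-y|$, so that $|\pi(x-y)|>s/4$.

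\smallskip\noindent
{\bf Step 2.} {\em We have}
\begin{equation}\label{drift}
\int_{B_{s/2}(y)}|H|^2t^2d\mu\le Cs^{n-2+2\sigma},\qquad s_k\le s\le r.
\end{equation}
For $n\ge3$, H\"older's inequality, the boundedness of $t$ and \eqref{all} bound the integral by $Cs^{(n+2\alpha)(1-2/n)}$, which suffices.

For $n=2$, take $X=\chi\,(x-y)$ in \eqref{weak}, where $\chi\in C_c^\infty(B_{s/2}(y))$ is a standard cutoff function equal to $1$ on $B_{s/4}(y)$. Since $SH=0$,
\[
\int\chi|H|^2d\mu=-\int\langle H,S^\perp(x-y)\rangle\Delta_V\chi\,d\mu .
\]
Put $b(s)=\int_{B_s(y)}|H|^2d\mu$. With an absolute constant $c_0$, we obtain
\[
b(s/4)\le c_0\big(b(s/2)-b(s/4)\big)+c_0s^{-4}\int_{B_{s/2}(y)}|S^\perp(x-y)|^2d\mu .
\]
We have $|S^\perp(x-y)|\le|z(x)|+|z(y)|+st$, so by \eqref{all} the last term is at most $Cs^{1/2}$. Thus $b(s/4)\le\frac{c_0}{c_0+1}b(s/2)+Cs^{1/2}$. Also $b(r/2)\le Cr^2$ by the choice of $x_0$. Fix $\sigma\in(0,1/6]$ with $2^{-2\sigma}>c_0/(c_0+1)$. Iteration then gives $b(s/2)\le Cs^{2\sigma}$, and hence \eqref{drift}.

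\smallskip\noindent
{\bf Step 3.} {\em The sheets do not separate.}
Apply Lemma \ref{proj} at the scale $r$. It gives $\Delta\bar K=\partial_i\partial_jF^{ij}+\partial_iG^i$ on $D_{r/4}$. By \eqref{all}, \eqref{cyl}, \eqref{drift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
|F|(D_{s/4})+s|G|(D_{s/4})\le Cs^{n-1+2\alpha}+Cs^{n-1+\alpha+\sigma}\le Cs^{n+\sigma/2}
\end{equation}
for $s_k\le s\le r$. Decompose $\bar K$ as in \eqref{dec}. By Lemma \ref{cz}(1) and the choice of $x_0$, the harmonic part satisfies, on $D_{r/8}$,
\[
w(\xi)=\int_{B_{r/2}(y)}\psi(\xi-\pi x)KJ\,d\mu+O(r^{\sigma/2})=QH_0+o(1).
\]
Split $F$ and $G$ into their parts outside and inside $D_{s_k/4}$. Summing \eqref{err} over dyadic annuli shows that the outer parts contribute at most $Cr^{\sigma/2}$ at each point of $D_{s_k/8}$. For the inner parts, use Lemma \ref{cz}(2) for $F$ and Chebyshev's inequality for $G$. They contribute more than $|H_0|/2$ only on a subset of $D_{s_k/8}$ of measure at most $Cs_k^{n+\sigma/2}$. Therefore
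\[
|\{\bar K\ne0\}\cap D_{s_k/8}|\ge(1-o(1))|D_{s_k/8}| .
\]
By \eqref{least}, almost every fibre over $\{\bar K\ne0\}$ contains a point with $\theta\ge Q$. So the set $Z=B_{r/2}(y)\cap\pi^{-1}(D_{s_k/8})$ satisfies
\[
\mu(Z\cap\{\theta\ge Q\})\ge(Q-o(1))|D_{s_k/8}| .
\]
On the other hand, \eqref{cyl} and Lemma \ref{comp} at the scale $s_k$ give $\mu(Z)=(Q+o(1))|D_{s_k/8}|$. Since $B_{s_{k+1}}(y)\subset Z$, subtraction yields \eqref{goal}. We may therefore fix $r$ so that $(A_k)$ holds for all $k$ and $y$.

\smallskip\noindent
{\bf Step 4.} {\em The support is a $C^{1,\gamma}$ graph near $x_0$.}
As $k\to\infty$, the planes $L_k$ converge to a plane through $y$. Let $\pi_y$ be the corresponding projection. For $x,y\in\spt\mu$ near $x_0$, \eqref{all} and \eqref{lower} give
\[
|\pi_y^\perp(x-y)|\le C|x-y|^{1+\gamma},\qquad|\pi_x-\pi_y|\le C|x-y|^\alpha .
\]
By Whitney's extension theorem, near $x_0$ the support is the graph of a $C^{1,\gamma}$ map $u$ restricted to a relatively closed set $A\subset T_0$.

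By $(A_k)$ and Lemma \ref{comp}, $\mu$ has density $Q$ at every such $y$. Thus $\theta=Q$ almost everywhere near $x_0$, and $A$ has Lebesgue density one at each of its points. If $A$ omitted a point close to $\pi_{x_0}x_0$, the largest open disc about that point disjoint from $A$ would touch $A$ at a point of upper density at most $1/2$. Hence, near $x_0$, $V$ is $Q$ times the whole graph of $u$.

\smallskip\noindent
{\bf Step 5.} {\em Smoothness.}
Near $x_0$ the gradient $Du$ is small, so the area integrand is uniformly convex there. Since $H\in L^2$, difference quotients in \eqref{first} give $u\in W^{2,2}_{\rm loc}$. Let $g_{ij}$ be the induced metric and $\mathcal L=\partial_i(a^{ij}\partial_j)$, where $a^{ij}=\sqrt g\,g^{ij}\in C^{0,\gamma}\cap W^{1,2}$. Equation \eqref{weak} reads $\int H\mathcal L\phi\,d\xi=0$. By mollification, it holds for all $\phi\in C^1_c\cap W^{2,2}$.

We use the usual duality argument. Take small concentric discs $D'\Subset D''$ and $\chi\in C_c^\infty(D'')$ equal to $1$ near $\overline{D'}$. For $\psi\in C_c^\infty(D')$, solve $\mathcal L\phi=\psi$ in $W_0^{1,2}(D'')$. Then $\phi\in C^{1,\gamma}_{\rm loc}\cap W^{2,2}_{\rm loc}$. Since $\mathcal L\phi=0$ near $\spt D\chi$, we have
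\[
\|\phi\|_{C^1(\spt D\chi)}\le C\|\phi\|_{W^{1,2}}\le C\|\psi\|_{W^{-1,2}(D'')}.
\]
Testing with $\chi\phi$ gives
\[
\Big|\int H\psi\Big|=\Big|\int H\big(2a^{ij}\partial_i\chi\,\partial_j\phi+\phi\mathcal L\chi\big)\Big|\le C\|\psi\|_{W^{-1,2}(D'')}.
\]
So $H\in W^{1,2}(D')$ and $\mathcal LH=0$ weakly, whence $H\in C^{1,\gamma}_{\rm loc}$. Write $H=(H',H'')\in T_0\times T_0^\perp$. Schauder theory, applied alternately to $g^{ij}\partial_i\partial_ju=H''-Du\,H'$ and $\mathcal LH=0$, shows that $u$ is smooth. Its graph is biharmonic, and $H(x_0)=H_0\ne0$.
\end{proof}

\begin{proof}[\bf The proofs of Theorem \ref{main} and Corollary \ref{surf}]
If $V$ were not stationary, Theorem \ref{reg} would produce a smooth submanifold contradicting Proposition \ref{known}.
\end{proof}

\begin{remark}
By the almost everywhere regularity theorem for stationary integral varifolds \cite{OA}, which was not used above, the varifolds of Theorem \ref{main} are smooth minimal hypersurfaces near almost every point.

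Integrality cannot be omitted from Theorem \ref{main}. In $U=\{x_1>0\}$, the hyperplane $\{x_{n+1}=0\}$ with weight $x_1^2$ has $H=2e_1/x_1$ and satisfies \eqref{weak}.
\end{remark}

\section{Proof of Theorem \ref{counter}}
A {\em system} $\Sigma$ is a finite family of closed smooth embedded hypersurfaces of $\R^{n+1}$. Integrals over $\Sigma$ and the area $|\Sigma|$ are summed over its members. For $X\in C_c^\infty(\R^{n+1};\R^{n+1})$, put
\[
\F_\Sigma(X)=\int_\Sigma\langle H,\Delta X\rangle=\int_\Sigma\langle\Delta H,X\rangle .
\]
A {\em truss} is a positive Borel measure $\tau$ on pairs $(a,b)$ of distinct points with finite cost $c(\tau)=\int|b-a|\,d\tau$. Put $e_{ab}=(b-a)/|b-a|$ and
\[
\F_\tau(X)=\int\langle X(b)-X(a),e_{ab}\rangle\,d\tau .
\]
Note that $|\F_\tau(X)|\le c(\tau)\|DX\|_\infty$. A finite vector measure $f$ acts by $f(X)=\int\langle X,df\rangle$.

\begin{lemma}\label{truss}
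{\rm(1)} For each finite vector measure $f$ there is a truss $\tau$ with $\F_\tau=f$ in $U$ and $c(\tau)\le(1+{\rm diam}\,U)\|f\|$.

{\rm(2)} Let $\xi\ne0$, and let $p\ge0$ be bounded, compactly supported and almost everywhere continuous. Then $X\mapsto\int p\,\langle D_\xi X,\xi\rangle dx$ equals $\F_\tau$ for a truss with $c(\tau)=|\xi|^2\int p$.
\end{lemma}
\begin{proof}
(1) Write $f=\nu|f|$ with $|\nu|=1$. Push $|f|\llcorner U$ forward by $x\mapsto(x-(1+{\rm diam}\,U)\nu(x),\,x)$. The first endpoint lies outside $U$.

(2) By dyadic approximation from below, $p$ is almost everywhere a countable positive combination of characteristic functions of cubes with an edge parallel to $\xi$. For one such cube, integrate in the direction $\xi$.
\end{proof}

Write $x=(y,z)\in\R^n\times\R$, $X=(X',X'')$ and $e=e_{n+1}$. Let $D_r\subset\R^n$ be the disc of radius $r$ about the origin, and let $D=D_1$. In the next two lemmas, constants depend only on $n$.

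\begin{lemma}\label{block}
For every large $k$ there is a system $\Sigma$, with $|\Sigma|\le C$ and $\int_\Sigma|H|^2\le Ck$, such that
\begin{equation}\label{rep}
\F_\Sigma(X)=\int\Big(p_0\,\partial_zX''+\sum_{i=1}^np_i(\partial_zX^i+\partial_iX'')\Big)dx+f(X).
\end{equation}
Here $\|f\|\le C$. The functions $p_0,\ldots,p_n$ are almost everywhere continuous, vanish outside $D\times[-k^{-3/2},k^{-3/2}]$, and satisfy
\[
|p_0|\le Ck^{5/2},\qquad|p_i|\le Ck^2\quad(i\ge1),\qquad\int p_0\,dx\ge ck .
\]
\end{lemma}
\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$. Fix also a closed embedded hypersurface that meets $D_2\times(-1,1)$ exactly in $D_2\times\{0\}$. The system $\Sigma$ consists of the six hypersurfaces obtained from it by replacing $D\times\{0\}$ with the graphs of
\[
v_l(y)=k^{-3/2}\chi(y)\sin(ky_1+l\pi/3),\qquad l=0,\ldots,5 .
\]
We have $|D^jv_l|\le C_jk^{j-3/2}$, which gives the bounds on $|\Sigma|$ and $\int_\Sigma|H|^2$. The unchanged parts contribute a fixed measure to $\F_\Sigma$, which we include in $f$.

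On the graph of $v=v_l$, put $g=1+|Dv|^2$ and $a^{ij}=\sqrt g\,g^{ij}$. The mean curvature is $H=(H',H'')$, with $H''=g^{-1}g^{ij}\partial_i\partial_jv$ and $H'=-H''Dv$. The graph contributes $\int(\langle\Phi,X'(y,v)\rangle+\Psi X''(y,v))\,dy$, where $(\Phi,\Psi)=\partial_i(a^{ij}\partial_jH)$. From the bounds on $v$,
\begin{equation}\label{size}
|\Phi|\le Ck^2,\qquad|D\Phi|\le Ck^3,\qquad\Psi=k^4v+O(k^{3/2}).
\end{equation}
We use the following identities, in which the integrals are oriented:
\begin{align*}
X''(y,v)&=X''(y,0)+\int_0^v\partial_zX''dz,\\
X^i(y,v)&=X^i(y,0)+\int_0^v(\partial_zX^i+\partial_iX'')dz-\partial_i\int_0^vX''dz+\partial_iv\,X''(y,v),\\
\int_0^vX''dz&=vX''(y,0)+\int_0^v(v-z)\partial_zX''dz .
\end{align*}
After one integration by parts in $y$, the contribution of the graph becomes
\begin{align}\label{plate}
&\int\Big(\langle\Phi,X'(y,0)\rangle+\big(\Psi+\dv(v\Phi)\big)X''(y,0)\Big)dy\\
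&+\int\!\!\int_0^v\Big(\Phi^i(\partial_zX^i+\partial_iX'')+\big(\Psi+\langle\Phi,Dv\rangle+(v-z)\dv\Phi\big)\partial_zX''\Big)dz\,dy.\nonumber
\end{align}
The sum over $l$ of the second line defines $p_0,\ldots,p_n$. Their upper bounds follow from \eqref{size}, and
\[
\int p_0\,dx=\sum_l\int k^4v_l^2\,dy+O(1)=3k\int\chi^2dy+O(1).
\]
Since $v_{l+3}=-v_l$ and $\Psi+\dv(v\Phi)$ is odd in $v$, the terms with $X''(y,0)$ cancel.

It remains to prove $|\sum_l\Phi_l|\le C$, for then the rest of the first line of \eqref{plate} can be included in $f$. Since $\partial_ja^{ij}=\sqrt g\,H^i$, for $1\le h\le n$ we have
\[
\Phi^h=\partial_i\partial_j(a^{ij}H^h)-\partial_i(\sqrt g\,H^iH^h).
\]
Both expressions in parentheses are even in $v$ and smooth in $Dv$. The first is linear in $D^2v$. The second is quadratic in $D^2v$ and starts with terms of degree four in $v$. Expand both up to degree four. The remainders are $O(k^{-2})$ and $O(k^{-1})$ respectively, and each derivative costs a factor $k$, so they contribute $O(1)$ to $\Phi$. The terms of degree two and four are trigonometric polynomials of degree at most four in $ky_1+l\pi/3$. Their coefficients are independent of $l$ and bounded in $C^2$ uniformly in $k$. Summation over $l$ removes every nonconstant mode, so these terms also contribute $O(1)$.
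\end{proof}

We now stack these systems into a column. This is the only place where the dimension matters.

\begin{lemma}\label{column}
Let $n\ge6$. There is $\kappa=\kappa(n)\in(0,1)$ with the following property. For all $w,\ell,\eta>0$ there are $r\in(0,\eta)$, a system $\Sigma$, a truss $\tau$ and a measure $f$ such that
\[
\frac w{|D_r|}\int_{D_r}\big(X''(y,\ell)-X''(y,0)\big)dy=\F_\Sigma(X)+\F_\tau(X)+f(X),
\]
\[
c(\tau)\le(1-\kappa)w\ell,\qquad\int_\Sigma|H|^2\le Cw\ell,\qquad|\Sigma|+\|f\|\le\eta w .
\]
\end{lemma}
\begin{proof}
Let $L\ge1$, $Z=D\times(0,L)$ and $N=\lfloor Lk^{3/2}/2\rfloor$. Let $\Sigma$ consist of the translates of the system of Lemma \ref{block} by $(2j-1)k^{-3/2}e$, for $1\le j\le N$. The corresponding slabs have disjoint interiors in $Z$. Hence \eqref{rep} holds with the same upper bounds for $p_0,\ldots,p_n$, and
\[
\int p_0\ge ck^{5/2}L,\qquad\int_\Sigma|H|^2\le Ck^{5/2}L,\qquad|\Sigma|+\|f\|\le Ck^{3/2}L .
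\]
For $\xi=e\pm k^{-1/2}e_i$, put
\[
R_i^\pm=\langle D_\xi X,\xi\rangle=\partial_zX''\pm k^{-1/2}(\partial_zX^i+\partial_iX'')+k^{-1}\partial_iX^i\quad\text{(no sum)}.
\]
Choose $P=C_0k^{5/2}$ with $P\ge|p_0|$ and $P\ge k^{1/2}|p_i|$, and put $W=(2n+1)|D|P$. By Lemma \ref{truss}(2),
\[
\int_Z\Big((P-p_0)\partial_zX''+\sum_{i,\pm}\big(P\mp\tfrac12k^{1/2}p_i\big)R_i^\pm\Big)dx=\F_\tau(X)
\]
for a truss $\tau$. For large $k$, its cost satisfies
\[
c(\tau)\le(1+k^{-1})WL-\int p_0\le(1-\kappa)WL .
\]
Adding \eqref{rep}, we find
\[
\F_\Sigma(X)+\F_\tau(X)-f(X)=\frac W{|D|}\int_Z\partial_zX''dx+\frac{2P}k\int_Z\dv_yX'\,dx .
\]
The last term is a measure on $\partial D\times(0,L)$ of total variation at most $Ck^{3/2}L$. Absorbing it into $f$ and changing the sign of $f$, we obtain the required identity for $(r,w,\ell)=(1,W,L)$, with $|\Sigma|+\|f\|\le CWL/k$.

Now define $r$ by $Wr^{n-3}=w$, and take $L=\ell/r$. Apply the identity to $X(r\,\cdot)$ and multiply by $r^{n-3}$, noting that $\F_{r\Sigma}(X)=r^{n-3}\F_\Sigma(X(r\,\cdot))$. The cost and $\int|H|^2$ are multiplied by $r^{n-2}$, which gives the first two bounds. Moreover, after scaling,
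\[
|\Sigma|\le\frac{Cw\ell r^2}{k},\qquad\|f\|\le\frac{Cw\ell}{kr}.
\]
The radius $r$ is a constant multiple of $k^{-5/(2n-6)}$. Since $n\ge6$, we have $r\to0$ and $kr\to\infty$ as $k\to\infty$. So every sufficiently large $k$ will do.
\end{proof}

\begin{lemma}\label{step}
Let $n\ge6$ and $\varepsilon>0$. For every truss $\tau$ there are a system $\Sigma$ and a truss $\tau'$ such that $\F_\tau=\F_\Sigma+\F_{\tau'}$ in $U$, and
\[
c(\tau')\le(1-\kappa/7)c(\tau),\qquad\int_\Sigma|H|^2\le C(n)c(\tau),\qquad|\Sigma|<\varepsilon .
\]
\end{lemma}
\begin{proof}
We may assume $c(\tau)>0$. Choose a compact set $\mathcal K$ of pairs of distinct points which carries at least half of the cost. Then $\tau(\mathcal K)<\infty$. Below, $C'$ may depend on $\tau$, $\mathcal K$ and $U$, but not on the small number $\eta>0$.

Divide $\mathcal K$ into finitely many Borel sets of diameter less than $\eta$. Consider one of them, $\mathcal E$, with $w=\tau(\mathcal E)>0$. Fix $(a_0,b_0)\in\mathcal E$. Let $a_1,b_1$ be the trisection points of $[a_0,b_0]$, in this order, and put $\ell=|b_1-a_1|$. Apply Lemma \ref{column} along $[a_1,b_1]$, so that $D_r$ is perpendicular to this segment.

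For $(a,b)\in\mathcal E$ and $y\in D_r$, write $X(b)-X(a)$ as the sum of the increments along the polygonal path
\[
a,\quad a_1+y,\quad b_1+y,\quad b .
\]
The direction of each segment differs from $e_{ab}$ by at most $C'\eta$, and the total length is at most $|b-a|+C'\eta$. Average over $y$ and integrate over $\mathcal E$. Up to a measure of total variation at most $C'\eta w$, this expresses $\F_{\tau\llcorner\mathcal E}$ through the three trusses formed by these segments. The middle truss gives exactly the left side of the identity in Lemma \ref{column}, and we replace it by the right side.

Do this for every $\mathcal E$, keep $\tau$ outside $\mathcal K$, and convert all the remaining measures into trusses by Lemma \ref{truss}(1). The resulting truss $\tau'$ has
\[
c(\tau')\le c(\tau)-\frac\kappa3\int_{\mathcal K}|b-a|\,d\tau+C'\eta\le(1-\kappa/6)c(\tau)+C'\eta .
\]
All three bounds follow for small $\eta$.
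\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{counter}]
By Lemma \ref{truss}(1), there is a truss $\tau_0$ with $\F_{\tau_0}=-\F_{\Sigma_0}$ in $U$. Repeated use of Lemma \ref{step} gives systems $\Sigma^{(j)}$ and trusses $\tau_j$ such that
\[
\F_{\Sigma_0}+\F_{\Sigma^{(1)}}+\cdots+\F_{\Sigma^{(j)}}=-\F_{\tau_j}\quad\text{in }U,
\]
with $c(\tau_j)\le(1-\kappa/7)^jc(\tau_0)$, $|\Sigma^{(j)}|<2^{-j}\varepsilon$ and $\sum_j\int_{\Sigma^{(j)}}|H|^2<\infty$.

Let $V$ be the sum of $\Sigma_0$ and of all members of these systems. It is an integral varifold of finite mass. Two smooth hypersurfaces have the same tangent plane and the same mean curvature vector at $\mathcal H^n$-almost every common point. Hence $V$ has generalized mean curvature $H\in L^2(\mu)$, equal almost everywhere on each hypersurface to the classical one. For $X\in C^\infty_c(U;\R^{n+1})$, dominated convergence gives
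\[
\int\langle H,\Delta_VX\rangle\,d\mu=-\lim_{j\to\infty}\F_{\tau_j}(X)=0 .
\]
Finally, the closed hypersurface $\Sigma_0\subset U$ is not minimal, so $V$ is not stationary in $U$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} Abraham, {\em Every biharmonic hypersurface in Euclidean space is minimal}, preprint, 2026 (as cited in \cite{FHY1}).
\bibitem{AM} K. Akutagawa and S. Maeta, {\em Biharmonic properly immersed submanifolds in Euclidean spaces}, Geom. Dedicata 164 (2013), 351--355.
\bibitem{Al1} W. K. Allard, {\em On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
\bibitem{Al2} W. K. Allard, {\em An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.
\bibitem{BGS} G. Bouchitt\'e, W. Gangbo and P. Seppecher, {\em Michell trusses and lines of principal action}, Math. Models Methods Appl. Sci. 18 (2008), 1571--1603.
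\bibitem{Br} K. A. Brakke, {\em The motion of a surface by its mean curvature}, Princeton University Press, 1978.
\bibitem{BDD} C. Brena, S. Decio and C. De Lellis, {\em Remarks and conjectures on stationary varifolds}, arXiv:2503.00651.
\bibitem{Chen} B. Y. Chen, {\em Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. 17 (1991), 169--188.
\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi, Jr., {\em Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.
\bibitem{FHY1} Y. Fu, M.-C. Hong and D. Yang, {\em Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.
\bibitem{FHY2} Y. Fu, M.-C. Hong and D. Yang, {\em Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.
\bibitem{FHZ1} Y. Fu, M.-C. Hong and X. Zhan, {\em On Chen's biharmonic conjecture for hypersurfaces in $\R^5$}, Adv. Math. 383 (2021), 107697.
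\bibitem{FHZ2} Y. Fu, M.-C. Hong and X. Zhan, {\em Biharmonic conjectures on hypersurfaces in a space form}, Trans. Amer. Math. Soc. 376 (2023), 8411--8445.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HV} T. Hasanis and T. Vlachos, {\em Hypersurfaces in $E^4$ with harmonic mean curvature vector field}, Math. Nachr. 172 (1995), 145--169.
\bibitem{KS} E. Kuwert and R. Sch\"atzle, {\em Removability of point singularities of Willmore surfaces}, Ann. of Math. 160 (2004), 315--357.
\bibitem{Luo} X. Luo, {\em Stationary solutions and nonuniqueness of weak solutions for the Navier--Stokes equations in high dimensions}, Arch. Ration. Mech. Anal. 233 (2019), 701--747.
\bibitem{Me} U. Menne, {\em Decay estimates for the quadratic tilt-excess of integral varifolds}, Arch. Ration. Mech. Anal. 204 (2012), 1--83.
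\bibitem{OA} OpenAI, {\em Almost-everywhere regularity of stationary integral varifolds}, preprint, 2026, github.com/openai/math.
\bibitem{Si} L. Simon, {\em Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{W1} Z. Wang, {\em Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms}, arXiv:2610.00214.
\bibitem{W2} Z. Wang, {\em Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.
\end{thebibliography}

\end{document}
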